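\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\centerline{\bf Transition Probability, Preferential Gauge}
\centerline{\bf and Convergence of the Dirac Series}
\vskip 0.2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract:} This paper determines whether time-dependent
perturbation theory, in a preferential gauge, converges to the exact
probability of a transition between atomic bound states. For a uniform
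electric pulse of zero area it converges at every field strength, for any
number of electrons. For a hydrogen-like atom and a pulse of nonzero area we
find the exact radius of convergence, which is finite and independent of the
shape and duration of the pulse. For a hydrogen-like atom in a uniform,
axially symmetric magnetic pulse the series is asymptotic but diverges at
every nonzero field strength, and we find its exact rate of divergence.

\vskip 0.2in

Dirac's perturbation theory\cite{dirac} predicts the probability that a pulse
carries an atom from one bound state to another, as a power series in the
strength of the pulse. To be trusted, the series must meet two requirements.
It must not depend on the gauge, and it must represent the exact probability.

The first requirement has been discussed at length. It led to the notion of a
preferential gauge\cite{forney,leubner} and to gauge-invariant formulations of
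the series\cite{yang,faisal,bandrauk}. Chen\cite{chen} questioned both
requirements. He checked at first order that two gauges agree for a purely
electric pulse of zero area and levels of different energy. He then argued,
from a magnetic example, that uniqueness fails in general, and he named a lack
of convergence among the possible causes.

Much less is known about the second requirement. The interactions
$\bx\cdot\bE$ and $\bp\cdot\bA$ are unbounded, so the textbook convergence
proof does not apply. Fring, Kostrykin and Schrader\cite{fks} pointed out that
convergence had not been established for the expansions used with pulses. The
closest results known to us concern energies. For a time-periodic electric
field, Yajima\cite{yajima} constructed the resonances, and Graffi, Grecchi and
Silverstone\cite{ggs} proved that their perturbation series converge in weak
fields. For a static magnetic field, Avron\cite{avron} derived the factorial
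growth of the energy series. For finite pulses, the sudden approximation has
been used to identify an atomic scale for the electric area\cite{arkhipov}.

This paper treats the transition probability itself, for pulses of any shape
and finite duration, with the full Coulomb potential. Firstly, we show that an
electric pulse of zero area gives a series that converges however strong the
field is. Secondly, we find the exact radius of convergence for hydrogen when
the area is not zero. Thirdly, we show that Chen's magnetic pulse gives a
series that is unique but always divergent. The preferential gauge therefore
ensures uniqueness, contrary to Ref.~\cite{chen}, but it does not ensure
convergence.

We begin with the standard theory. With $\hbar$, the speed of light, the mass
and the charge equal to one, a hydrogen-like atom has the Hamiltonian
\begin{equation}
H=\tfrac12(\bp-\epsilon\bA)^2+\epsilon\Phi-\frac Zr=H_0+H_1,
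\qquad H_0=\tfrac12\bp^2-\frac Zr .
\end{equation}
The term in $\bA^2$ is kept throughout. The fields vanish outside the interval
$0\le t\le T$, and a gauge is called preferential if $\bA$ and $\Phi$ vanish
there too. Let $u$ be the initial bound state and $\bar v$ the final one. We
write $(v,u)=\int vu\,d\bx$ for the bilinear pairing and
$\langle\cdot,\cdot\rangle$ for the inner product. If $U$ is the propagator
from $0$ to $T$ in a preferential gauge, the exact amplitude and probability
are
\begin{equation}
C(\epsilon)=(v,Uu),\qquad P(\epsilon)=|C(\epsilon)|^2 .
\end{equation}
Dirac's iteration starts, up to a phase, with
\begin{equation}\label{first}
C=(v,u)-i\int_0^T(v,H_1u)\,e^{i\omega t}\,dt+\cdots,
\end{equation}
where $\omega$ is the transition frequency. By the {\it Dirac series} we mean
the expansion $P(\epsilon)\sim\sum_jP_j\epsilon^j$ at $\epsilon=0$. Its
existence is part of what is proved below. Any evaluation of the iteration
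that is correct to a given order must produce these coefficients.

Uniqueness follows from a familiar argument\cite{yang,bandrauk}. The
replacement $\bA\to\bA+\nabla f$, $\Phi\to\Phi-\partial_tf$ multiplies the
wave function by $e^{i\epsilon f}$. If both gauges are preferential, $f$ is
constant for $t\le0$ and for $t\ge T$. Hence $P(\epsilon)$ is unchanged, and
so is every $P_j$. This holds for transverse fields, for degenerate levels and
for any area.

The example in Ref.~\cite{chen} does not contradict this. It compares
$\bA=b(t)(-y,x,0)/2$ with $\bA=b(t)(0,x,0)$, taking $\Phi=0$ in both cases.
The two differ by $\nabla f$ with $f=b\,xy/2$, so they describe the same field
only if $\Phi=-\dot b\,xy/2$ accompanies the second. With that term included,
the first-order integrand in (\ref{first}) changes by
$-\epsilon\,\frac d{dt}[(v,fu)e^{i\omega t}]$. Its integral is zero, even when
$\omega=0$.

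We now turn to convergence, and take first a uniform electric pulse
$\epsilon\bE(t)$. The function $\bE$ is continuous and may have any
polarization. Put
\begin{equation}
\bS=\int_0^T\bE\,dt,\qquad \bA(t)=-\int_0^t\bE\,d\tau .
\end{equation}
The scalar potential $-\bE\cdot\bx$ is always a preferential description of
this pulse. The vector potential $\bA(t)$ is one only if the area $\bS$
vanishes. For hydrogen-like states $u=\psi_{nlm}$ and $\bar v=\psi_{n'l'm'}$
we use the notation
\begin{equation}
\kappa=\frac Zn+\frac Z{n'},\qquad s=\frac Z{n\kappa}.
\end{equation}
The letter $M$ denotes positive constants that may change from line to line.
The electric results are the following.

\medskip\noindent
(I) {\it Let $\bS=0$. Consider an atom with $N$ electrons, a fixed nucleus and
Coulomb interactions, and two bound states whose energies are not thresholds.
Then $P$ extends to an entire function and $|P_j|\le M(M/j)^{j/2}$ for
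$j\ge1$. The Dirac series converges to $P(\epsilon)$ for every $\epsilon$.}

\medskip\noindent
(II) {\it Let $\bS\ne0$ and take the $z$ axis along $\bS$. For any two
hydrogen-like states with $m=m'$, the radius of convergence of the Dirac
series is exactly
\begin{equation}\label{radius}
\epsilon_*=\frac{\kappa}{|\bS|}=\frac Z{|\bS|}\left(\frac1n+\frac1{n'}\right).
\end{equation}
For $-\epsilon_*<\epsilon<\epsilon_*$ its sum is $P(\epsilon)$.}

\medskip
The proofs rest on four facts, (a)--(d), which we set up generally enough to
serve in the magnetic case as well. Let $\HH^k$ be the Sobolev spaces on
$\mathbb R^{3N}$, and consider
\begin{equation}\label{h}
h(t)=\tfrac12\,(\bp-\ba(t))\cdot g(t)\,(\bp-\ba(t))+V(t,\bx).
\end{equation}
The vector $\ba$ and the symmetric matrix $g$ do not depend on $\bx$. The
potential is homogeneous of degree $-1$ in $\bx$ and obeys
$\|V\chi\|\le M\|\nabla\chi\|$. Coulomb potentials do so by Hardy's
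inequality. We assume that $\ba$, $g$ and $V:\HH^1\to L^2$ are $C^1$ in $t$.

We say that $h$ is {\it real} if $\ba,g,V$ are real and $g>0$. In that case
there is a unitary propagator $U[\ba]$ from $0$ to $T$, and solutions with
data in $\HH^2$ are continuous in $\HH^2$ and $C^1$ in $L^2$\cite{kato}. For a
real constant vector $\bc$,
\begin{equation}\label{cov}
U[\ba]\,e^{i\bc\cdot\bx}=e^{i\bc\cdot\bx}\,U[\ba-\bc].
\end{equation}

The dilation $(D_\theta\chi)(\bx)=e^{3N\theta/2}\chi(e^\theta\bx)$ transforms
$h$ into
\begin{equation}
h_\theta=\tfrac12\,(e^{-\theta}\bp-\ba)\cdot g\,(e^{-\theta}\bp-\ba)
+e^{-\theta}V .
\end{equation}
We take $\theta=i\varphi$ with $0<\varphi<\pi/2$, and allow constants to
depend on $\varphi$. This is the complex scaling of Ref.~\cite{bc}. It was
applied to periodic fields in Refs.~\cite{yajima,ggs}, and it has long been
used in numerical work on pulses\cite{scrinzi}. Its use here is that it makes
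the Schr\"odinger equation parabolic.

\medskip
(a) {\it Let $\ba,g,V$ be complex, with $\|g-1\|\le\frac12\sin2\varphi$. Then
$h_{i\varphi}$ has a propagator $U_{i\varphi}[\ba]$ from $0$ to $T$. It is
holomorphic in any parameters on which $\ba,g,V$ depend holomorphically, and
$\|U_{i\varphi}[\ba]\|\le M\exp(M\sup|\ba|^2)$.}

Indeed, $\re(ie^{-2i\varphi})=\sin2\varphi$, and the terms of lower order can
be absorbed by Young's inequality. Thus
\begin{equation}\label{garding}
\re\langle\chi,ih_{i\varphi}\chi\rangle\ge
\tfrac18\sin2\varphi\,\|\nabla\chi\|^2-M(1+|\ba|^2)\|\chi\|^2 .
\end{equation}
Lions' theorem\cite{lions} states that, for bounded forms on $\HH^1$
satisfying such an inequality, the map
$\chi\mapsto(\dot\chi+ih_{i\varphi}\chi,\ \chi(0))$ is an isomorphism from
$\{\chi\in L^2(0,T;\HH^1):\dot\chi\in L^2(0,T;\HH^{-1})\}$ onto
$L^2(0,T;\HH^{-1})\times L^2$. The first space embeds in $C([0,T];L^2)$. The
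map is holomorphic in the parameters, and so is its inverse. Differentiating
$\|\chi\|^2$ and using (\ref{garding}) and Gronwall's inequality, we get
\begin{equation}\label{energy}
\|\chi(T)\|\le Me^{M\sup|\ba|^2}
\left(\|\chi(0)\|+\|\dot\chi+ih_{i\varphi}\chi\|_{L^2(0,T;\HH^{-1})}\right),
\end{equation}
which contains the stated bound.

\medskip
(b) {\it Let $h$ be real and $u,v\in\HH^2$. Suppose that $D_\theta u$ and
$D_\theta v$ continue holomorphically, with values in $L^2$, to a neighborhood
of the strip $0\le\im\theta\le\varphi$. Then}
\begin{equation}\label{scaled}
(v,U[\ba]u)=(D_{i\varphi}v,\,U_{i\varphi}[\ba]\,D_{i\varphi}u).
\end{equation}

For real $h$, an inequality of the form (\ref{garding}) holds at every
$\theta$ with $0<\im\theta<\pi/2$. Hence $(D_\theta v,U_\theta D_\theta u)$ is
holomorphic for $0<\im\theta\le\varphi$. Real dilations preserve the pairing,
so this function does not depend on $\re\theta$ and is constant. It remains to
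find its limit as $\varphi\to0$. Since $h$ is real, there are constants
$c,M>0$ independent of $\varphi$ such that
\[
\re\langle\chi,ih_{i\varphi}\chi\rangle\ge
\sin\varphi\left(c\cos\varphi\,\|\nabla\chi\|^2-M\|\nabla\chi\|\,\|\chi\|\right)
\ge-\frac{M^2\tan\varphi}{4c}\,\|\chi\|^2 .
\]
The scaled solution $\chi(t)$ with $\chi(0)=D_{i\varphi}u$ is therefore
bounded in $L^2$ as $\varphi\to0$. Let $\psi(t)$ be the unscaled solution with
$\psi(T)=\bar v$. Then
\[
\frac d{dt}\langle\psi,\chi\rangle
=i\langle(h-h_{-i\varphi})\psi,\chi\rangle=O(\varphi),
\]
because $\psi$ is bounded in $\HH^2$. Integration gives
$(v,U_{i\varphi}D_{i\varphi}u)=(v,UD_{i\varphi}u)+O(\varphi)$. Since
$D_{i\varphi}u\to u$ and $D_{i\varphi}v\to v$, (\ref{scaled}) follows.

\medskip
(c) {\it In the setting of {\rm(a)}, let $\ba$ range over a bounded set and
put $\Gamma(t)=\frac12\int_0^t\ba\cdot g\ba\,d\tau$. Then for $u\in\HH^1$}
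\begin{equation}
\|U_{i\varphi}[\ba]u-e^{-i\Gamma(T)}u\|\le M\|\nabla u\| .
\end{equation}

To see this, let $\chi$ be the solution with $\chi(0)=u$ and apply
(\ref{energy}) to $\chi-e^{-i\Gamma}u$. This difference vanishes at $t=0$. Its
source term is $-ie^{-i\Gamma}(h_{i\varphi}-\dot\Gamma)u$, whose norm in
$\HH^{-1}$ is at most $M\|\nabla u\|$.

\medskip
The last fact concerns the tails of hydrogen-like states. For
$\bq\in\mathbb C^3$ define
\begin{equation}
u_\bq=D_{i\varphi}\big[e^{is\bq\cdot\bx}u\big],\qquad
v_\bq=D_{i\varphi}\big[e^{i(1-s)\bq\cdot\bx}v\big].
\end{equation}
The states $u$ and $v$ are polynomials in $x,y,z,r$ multiplied by
$e^{-s\kappa r}$ and $e^{-(1-s)\kappa r}$ respectively. Hence $u_\bq$ and
$v_\bq$ are holomorphic, with values in $\HH^1$, in the convex tube
\begin{equation}
\TT_\varphi=\{\bq:\ |\im(e^{i\varphi}\bq)|<\kappa\cos\varphi\}.
\end{equation}
Every compact subset of $\{|\im\bq|<\kappa\}$ lies in $\TT_\varphi$ when
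$\varphi$ is small enough.

Let $\be$ be a real unit vector, and suppose that
\begin{equation}\label{form}
u=QR\,e^{-s\kappa r},\qquad v=\bar QR'\,e^{-(1-s)\kappa r}.
\end{equation}
Here $Q\not\equiv0$ is a homogeneous polynomial of degree $d\ge0$ in the two
coordinates perpendicular to $\be$. The factors $R$ and $R'$ are polynomials
in $x,y,z,r$ of degrees $n-1-d$ and $n'-1-d$, whose parts of highest degree do
not vanish at $\bx=\be$. Put $\nu=n+n'-d$, so that $\nu\ge2$.

\medskip
(d) {\it Assume {\rm(\ref{form})} and let $\bq=-i(1-\delta)\kappa\be$ with
$\delta\downarrow0$. Then, for some $c_0\ne0$,}
\begin{equation}\label{tails}
\begin{gathered}
\|u_\bq\|\,\|v_\bq\|=O(\delta^{-\nu}),\qquad
\|\nabla u_\bq\|\,\|v_\bq\|=O(\delta^{1/2-\nu}),\\
(v_\bq,u_\bq)=(c_0+o(1))\,\delta^{-\nu}.
\end{gathered}
\end{equation}

These points $\bq$ belong to $\TT_\varphi$ for every $\varphi$. Let
$\hat\bx=\bx/r$, let $\vartheta$ be the angle between $\hat\bx$ and $\be$, and
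put $\Lambda=1-(1-\delta)\cos\vartheta$. For $\delta\le\frac12$ and $k>1$,
\[
\sin^2\vartheta\le4\Lambda,\qquad
|\hat\bx-(1-\delta)\be|^2\le2\Lambda,\qquad
\int\Lambda^{-k}\,d\Omega=O(\delta^{1-k}).
\]
The exponential factor in $u_\bq$ is $\exp(-e^{i\varphi}s\kappa r\Lambda)$,
and $\nabla(r\Lambda)=\hat\bx-(1-\delta)\be$. With $c=s\kappa\cos\varphi$ we
obtain
\begin{align*}
|u_\bq|&\le M\Lambda^{d/2}(1+r)^{n-1}e^{-cr\Lambda},\\
|\nabla u_\bq|&\le M\left[\Lambda^{(d+1)/2}(1+r)^{n-1}
+\Lambda^{(d-1)/2}(1+r)^{n-2}\right]e^{-cr\Lambda}.
\end{align*}
We integrate over $r$ first. Since $2n-d\ge2$,
\begin{align*}
\|u_\bq\|^2&\le M\int\Lambda^{d-2n-1}d\Omega=O(\delta^{d-2n}),\\
\|\nabla u_\bq\|^2&\le M\int\Lambda^{d-2n}d\Omega=O(\delta^{d-2n+1}).
\end{align*}
The same bounds hold for $v_\bq$ with $n'$ in place of $n$. This gives the
first line of (\ref{tails}).

For the second line we rotate the radial contour back, which gives
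$(v_\bq,u_\bq)=\int|Q|^2RR'e^{-\kappa r\Lambda}d\bx$. Let $Y$ be the part of
$RR'$ of highest degree. It contributes
\[
\frac{(n+n')!}{\kappa^{n+n'+1}}
\int\frac{|Q(\hat\bx)|^2\,Y(\hat\bx)}{\Lambda^{n+n'+1}}\,d\Omega ,
\]
and the parts of lower degree contribute $O(\delta^{1-\nu})$. Since
$Y(\hat\bx)=Y(\be)+O(\Lambda^{1/2})$, we may replace $Y(\hat\bx)$ by
$Y(\be)\ne0$ with an error $O(\delta^{1/2-\nu})$. Rescaling $\vartheta$ by
$\sqrt\delta$ and using dominated convergence shows that
$\delta^\nu\int|Q(\hat\bx)|^2\Lambda^{-n-n'-1}d\Omega$ has a positive limit.
This proves (d).

To apply (d), recall that $\psi_{nlm}$ is a constant multiple of
\begin{equation}\label{hyd}
(x\pm iy)^{|m|}\,r^{l-|m|}\,\Theta(z/r)\,L^{2l+1}_{n-l-1}(2Zr/n)\,e^{-Zr/n}.
\end{equation}
Here $\Theta$ is the $|m|$-th derivative of the Legendre polynomial of degree
$l$. It has the parity of $l-m$, and its zeros are simple and lie in $(-1,1)$.
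So if $m=m'$, (\ref{form}) holds for $\be=\be_z$ and for $\be=-\be_z$, with
$Q=(x\pm iy)^{|m|}$. If in addition $l-l'$ is even, it also holds for
$\be=\be_x$, with $Q=1$ when $l-m$ is even and $Q=z$ when $l-m$ is odd.

\medskip
We can now prove (I). Since $\bS=0$, the gauge $\bA(t)$ is preferential. Its
Hamiltonian has the form (\ref{h}) with $g=1$ and
$\ba=\epsilon(\bA,\dots,\bA)$. The theorem of Balslev and Combes\cite{bc}
states that, for an eigenfunction $u$ of the atomic Hamiltonian whose energy
is not a threshold, $D_\theta u$ continues holomorphically to a strip around
the real axis. Hence (b) applies, for one small $\varphi$ and all real
$\epsilon$. By (a), the right side of (\ref{scaled}) is entire in $\epsilon$
and bounded by $Me^{M|\epsilon|^2}$. The same is then true of
\begin{equation}\label{pcont}
P(\epsilon)=C(\epsilon)\,\overline{C(\bar\epsilon)} .
\end{equation}
Cauchy's estimate on the circle $|\epsilon|=\sqrt j$ gives the bound on $P_j$,
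and (I) is proved.

For (II), we transform from the preferential scalar potential to $\bA(t)$ and
then use (\ref{cov}). With $\bq=\epsilon\bS$ real, this gives
\[
C(\epsilon)=(e^{i\bq\cdot\bx}v,\,U[\epsilon\bA]u)
=(e^{i(1-s)\bq\cdot\bx}v,\,U[\epsilon\bA+s\bq]\,e^{is\bq\cdot\bx}u).
\]
If $\bq\in\TT_\varphi$, (b) turns this into
\begin{equation}\label{camp}
C(\epsilon)=(v_\bq,\,U_{i\varphi}[\epsilon\bA+s\bq]\,u_\bq).
\end{equation}
By (a), the right side is holomorphic in the convex set of complex $\epsilon$
with $\epsilon\bS\in\TT_\varphi$. The continuations for different $\varphi$
agree on a real interval around $0$, hence wherever both are defined. Letting
$\varphi$ decrease, we see that $C$ is holomorphic in the whole strip
$|\im\epsilon|<\epsilon_*$. By (\ref{pcont}), so is $P$.

Now fix $\varphi$ and take $\epsilon=\mp i(1-\delta)\epsilon_*$. We apply (c)
to (\ref{camp}), and then (d) with $\be=\pm\be_z$. The result is
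\begin{equation}
C(\epsilon)=e^{-i\Gamma(T)}(v_\bq,u_\bq)+O(\delta^{1/2-\nu})
=(c_\pm+o(1))\,\delta^{-\nu},\qquad c_\pm\ne0,
\end{equation}
because $\Gamma(T)$ has a finite limit. Both factors in (\ref{pcont})
therefore tend to infinity as $\epsilon\to i\epsilon_*$ along the imaginary
axis. The radius of convergence cannot exceed $\epsilon_*$, and (II) is
proved.

Three consequences may be noted. (i) For these transitions, the zero-area
assumption of Ref.~\cite{chen} is necessary and sufficient for convergence at
all field strengths. (ii) The points $\pm i\epsilon_*$ are the poles of the
form factor $(v,e^{i\epsilon\bS\cdot\bx}u)$ of the sudden approximation. They
stay in place however long the pulse lasts. For survival in the ground state
of hydrogen, the limit is $|\epsilon\bS|=2$ atomic units. (iii) Suppose that
$\bS\ne0$ and one computes $|(v,U[\epsilon\bA]u)|^2$, ignoring that this gauge
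is not preferential. The proof of (I) shows that the result is entire. Its
series thus converges everywhere, but to a function other than $P$.

\medskip
We next consider the first magnetic pulse of Ref.~\cite{chen},
\begin{equation}\label{mag}
\bA=\tfrac12\,b(t)\,(-y,x,0),\qquad\Phi=0 .
\end{equation}
Here $b\not\equiv0$ is any real continuous function that vanishes outside
$(0,T)$, so the gauge is preferential. Parity and $L_z$ are conserved. Hence
$P\equiv0$ unless $m=m'$ and $l-l'$ is even. The following statement covers
all the remaining transitions, including those between degenerate levels.

\medskip\noindent
(III) {\it For the pulse {\rm(\ref{mag})} and hydrogen-like states with $m=m'$
and $l-l'$ even, there are $M,\epsilon_0>0$ such that
\begin{equation}\label{gevrey}
\Big|P(\epsilon)-\sum_{j<k}P_{2j}\epsilon^{2j}\Big|\le M^{k+1}k!\,\epsilon^{2k}
\end{equation}
for all $k\ge0$ and $-\epsilon_0\le\epsilon\le\epsilon_0$. Moreover
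\begin{equation}\label{rate}
\limsup_{j\to\infty}\left(\frac{|P_{2j}|}{j!}\right)^{1/j}
=\frac1{2\kappa^2}\int_0^Tb(t)^2\,dt .
\end{equation}
In particular, the Dirac series diverges for every $\epsilon\ne0$.}

\medskip
The idea is to write the magnetic series as a Gaussian average of electric
amplitudes. The singularity found in (II) then reappears in its Borel
transform.

We first remove the diamagnetic term. With $\lambda=\epsilon^2$ and
$\rho^2=x^2+y^2$,
\[
H=H_0-\tfrac12\epsilon bL_z+\tfrac18\lambda b^2\rho^2 .
\]
The term in $L_z$ commutes with the rest and only multiplies $C$ by a phase.
Let $F$ be the amplitude without it, so that $P=|F|^2$. For small complex
$\lambda$, the problem
\begin{equation}
\ddot\ell+\tfrac14\lambda b^2\ell=0,\qquad\ell(0)=\ell(T)=1
\end{equation}
has a unique solution $\ell=1+O(\lambda)$, holomorphic in $\lambda$. Define
\begin{equation}
\mu=\dot\ell(0)-\dot\ell(T)=W\lambda+O(\lambda^2),\qquad
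W=\tfrac14\int_0^Tb^2dt,\qquad \alpha=\frac{\dot\ell(0)}\mu .
\end{equation}
Since $W>0$, we may use $\mu$ in place of $\lambda$ as the variable. Both
$\lambda$ and $\alpha$ are holomorphic near $\mu=0$ and real for real $\mu$.

We now make the well-known lens transformation\cite{niederer},
\[
\psi(t,\bx)=\ell^{-1}e^{i\dot\ell\rho^2/(2\ell)}\,\chi(t,x/\ell,y/\ell,z).
\]
It is unitary for small real $\mu$. Substitution shows that $\chi$ evolves
under (\ref{h}) with
\begin{equation}
\ba=0,\qquad g={\rm diag}(\ell^{-2},\ell^{-2},1),\qquad
V=-Z(\ell^2\rho^2+z^2)^{-1/2}.
\end{equation}
For each $\varphi$, these $g$ and $V$ are holomorphic and satisfy the
hypotheses of (a) in a small disc of complex $\mu$. We denote the
corresponding propagators by $U^\mu[\ba]$. For real $\mu$,
\begin{equation}\label{lens}
F=\big(e^{-i(1-\alpha)\mu\rho^2/2}v,\ U^\mu[0]\,e^{-i\alpha\mu\rho^2/2}u\big).
\end{equation}

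The asymptotic expansion follows from (\ref{lens}). Put
\[
X_j(\mu)=\sum_{k=0}^j\binom jk(1-\alpha)^{j-k}\alpha^k\,
\big(\rho^{2(j-k)}v,\ U^\mu[0]\,\rho^{2k}u\big).
\]
The norms of $\rho^{2k}u$ and $D_{i\varphi}[\rho^{2k}u]$ are at most
$M^{k+1}(2k)!$, and likewise for $v$. Multiply both exponents in (\ref{lens})
by a parameter $\tau\in[0,1]$ and apply Taylor's formula in $\tau$. Since
$U^\mu[0]$ is unitary and $(2k)!\le4^k(k!)^2$, we find for real $\mu$
\begin{equation}\label{taylor}
\Big|F-\sum_{j<k}\frac{(-i\mu/2)^j}{j!}X_j(\mu)\Big|\le M^{k+1}k!\,|\mu|^k .
\end{equation}
By (a) and (b), all the $X_j$ are holomorphic in one disc, where
$|X_j|\le M^{j+1}(2j)!$. The $j$-th term in (\ref{taylor}) is thus $\lambda^j$
times a function that is holomorphic in a fixed disc and bounded by
$M^{j+1}j!$. Replacing that term by its Taylor polynomial of degree $k-1$ in
$\lambda$ costs at most $M^{k+1}j!\,|\lambda|^k$. So $F$ has an expansion in
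$\lambda$ with a remainder of the form (\ref{gevrey}). Multiplying by
$\bar F$ and using $j!\,(k-j)!\le k!$ proves (\ref{gevrey}).

In the variable $\mu$, the expansion of $F$ is the formal power series
\[
\hat F=\sum_j\frac{(-i\mu/2)^j}{j!}X_j(\mu).
\]
To express it as a Gaussian average, let $\bq$ and $\bw$ be real vectors in
the $xy$ plane and define, for real $\mu$,
\[
J(\bq,\bw,\mu)=\big(e^{i((1-\alpha)\bq-\bw)\cdot\bx}v,\
U^\mu[0]\,e^{i(\alpha\bq+\bw)\cdot\bx}u\big).
\]
We differentiate under the pairing and use the identity
\[
|(1-\alpha)\bx+\alpha\bx'|^2+\alpha(1-\alpha)|\bx-\bx'|^2
=(1-\alpha)|\bx|^2+\alpha|\bx'|^2
\]
for the planar parts of the final and initial positions. This gives
$[\nabla_\bq^2+\alpha(1-\alpha)\nabla_\bw^2]^jJ=(-1)^jX_j$ at $\bq=\bw=0$.
Hence, as formal series,
\begin{equation}\label{gauss}
\hat F=\exp\!\left(\tfrac12i\mu\nabla_\bq^2\right)
\exp\!\left(\tfrac12\sigma^2\nabla_\bw^2\right)J\,\Big|_{\bq=\bw=0},
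\qquad\sigma^2=i\mu\alpha(1-\alpha).
\end{equation}

By (\ref{cov}) and (b),
\begin{equation}\label{jscaled}
J=\big(v_\bq,\ U^\mu_{i\varphi}[(s-\alpha)\bq-\bw]\,u_\bq\big).
\end{equation}
By (a), this is holomorphic for planar $\bq\in\TT_\varphi$, all
$\bw\in\mathbb C^2$ and small $\mu$. For bounded $\bq$ it satisfies
$|J|\le Me^{M|\bw|^2}\|u_\bq\|\,\|v_\bq\|$. Therefore
\[
G(\bq,\mu)=\frac1{2\pi}\int_{\mathbb R^2}
J(\bq,\sigma\bw,\mu)\,e^{-|\bw|^2/2}\,d\bw
\]
converges for small $\mu$. The integral is holomorphic and even in $\sigma$,
so $G$ is holomorphic in $\mu$. Its expansion in $\sigma$ is
$\exp(\frac12\sigma^2\nabla_\bw^2)J$ at $\bw=0$. Write
$G=\sum_jG_j(\bq)\mu^j$. For planar $\bq$ in any bounded part of
$\TT_\varphi$, Cauchy's estimate gives $M$ and $\mu_0>0$ such that
\begin{equation}\label{gj}
|G_j(\bq)|\le M\mu_0^{-j}\,\|u_\bq\|\,\|v_\bq\|,\qquad G_0(\bq)=J(\bq,0,0).
\end{equation}

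Because $m=m'$, $J$ is unchanged when $\bq$ and $\bw$ are rotated together
about the $z$ axis. Near the origin, therefore,
$G_j(\bq)=\sum_kG_{jk}(\bq\cdot\bq)^k$. In two dimensions
$\nabla_\bq^{2k}(\bq\cdot\bq)^k=4^k(k!)^2$, so (\ref{gauss}) becomes
\begin{equation}\label{fhat}
\hat F=\sum_{j,k}G_{jk}\,k!\,(2i)^k\mu^{j+k}.
\end{equation}

We pass to the Borel transform, defined by
$\BB[\sum a_j\mu^j](\xi)=\sum a_j\xi^j/j!$. Let $I$ denote integration from
$0$ to $\xi$. Equation (\ref{fhat}) gives
\begin{equation}\label{borel}
\BB[\hat F]=\sum_{j\ge0}I^j\beta_j,\qquad
\beta_j(\xi)=G_j(\eta\be_x),\quad\eta^2=2i\xi .
\end{equation}
As in the proof of (II), $G_j(\eta\be_x)$ is holomorphic for
$|\im\eta|<\kappa$. It is also even in $\eta$. Hence $\beta_j$ is holomorphic
in the star-shaped domain
\[
\Pi=\{\eta^2/(2i):\ |\im\eta|<\kappa\}.
\]
On a compact star-shaped subset of $\Pi$, (\ref{gj}) with a small $\varphi$
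gives $|I^j\beta_j|\le M(|\xi|/\mu_0)^j/j!$. So $\BB[\hat F]$ is holomorphic
in $\Pi$. This domain contains the disc $|\xi|<\kappa^2/2$ and the whole
negative imaginary axis.

The boundary point $\xi_*=i\kappa^2/2$ is singular. To see this, fix $\varphi$
and put $\eta=-i(1-\delta)\kappa$, so that $\xi=(1-\delta)^2\xi_*$. Facts (c)
and (d), with $\be=\be_x$, applied to (\ref{jscaled}) give
$\beta_0=(c_1+o(1))\delta^{-\nu}$ with $c_1\ne0$. Along the whole segment,
(\ref{gj}) and (d) give $|\beta_j|\le M\mu_0^{-j}\delta^{-\nu}$. Since
$\nu\ge2$, we have for $j\ge1$
\[
|I^j\beta_j(\xi)|\le\frac{|\xi_*|^{j-1}}{(j-1)!}
\int_0^\xi|\beta_j(\xi')|\,|d\xi'|
\le\frac{M|\xi_*|^{j-1}}{\mu_0^j\,(j-1)!}\,\delta^{1-\nu}.
\]
These terms sum to $O(\delta^{1-\nu})$ and cannot cancel $\beta_0$. Thus
\begin{equation}\label{blow}
\BB[\hat F]\big((1-\delta)^2\xi_*\big)=(c_1+o(1))\,\delta^{-\nu}.
\end{equation}

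We must check that the singularity survives in the probability. Its series is
$\hat P=\hat F\hat F^*$, where the star conjugates the coefficients. By
(\ref{blow}), $\hat F\ne0$. So we can write $\hat F^*=\mu^k\hat K$, where
$\hat K$ has a constant term $K_0\ne0$. Then $\BB[\hat K]$ is the $k$-th
derivative of $\BB[\hat F^*]$. It is holomorphic in the complex conjugate of
$\Pi$, which contains the disc $|\xi|<\kappa^2/2$ and the closed segment
$[0,\xi_*]$. Comparing coefficients gives
\begin{equation}\label{volterra}
\frac{d^k}{d\xi^k}\BB[\hat P](\xi)=K_0\,\BB[\hat F](\xi)
+\int_0^\xi\BB[\hat K]'(\xi-\xi')\,\BB[\hat F](\xi')\,d\xi' .
\end{equation}
It follows that $\BB[\hat P]$ is holomorphic in that disc. If its radius of
convergence were larger, the left side of (\ref{volterra}) would be bounded on
$[0,\xi_*)$. Gronwall's inequality would then make $\BB[\hat F]$ bounded
there, contrary to (\ref{blow}). The radius is therefore exactly
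$\kappa^2/2$. In other words, the coefficients of $\hat P=\sum a_j\mu^j$
satisfy $\limsup(|a_j|/j!)^{1/j}=2/\kappa^2$.

It remains to return from $\mu$ to $\lambda$. Take $\gamma>2/\kappa^2$ and
$W'>W$. Choose $\lambda_0>0$ so small that $|\mu/\lambda|\le W'$ for
$|\lambda|\le\lambda_0$. By Cauchy's estimate and $j!\le k!/(k-j)!$,
\[
|P_{2k}|\le M\sum_{j\le k}j!\,(\gamma W')^j\lambda_0^{\,j-k}
\le M\,k!\,(\gamma W')^k\,e^{1/(\gamma W'\lambda_0)} .
\]
Hence the left side of (\ref{rate}) is at most $2W/\kappa^2$. The same
argument for the inverse substitution $\lambda=\mu/W+O(\mu^2)$ gives the
opposite inequality. Since $2W/\kappa^2$ is the right side of (\ref{rate}),
the proof of (III) is complete.

\medskip
The derivations show where the difficulty lies. The expansion of the wave
function in eigenstates of $H_0$, which Ref.~\cite{chen} doubted, is
guaranteed by the spectral theorem once the continuum is included. What can
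fail is the further expansion in powers of the field, and the failure comes
from the exponential tails of the two states. A pulse of nonzero area leaves a
phase linear in $\bx$, and the tails control its expansion only up to
$|\epsilon\bS|=\kappa$. A magnetic pulse leaves a phase quadratic in $\bx$,
whose expansion they cannot control at any strength.

The divergent series is still useful in weak fields. By (\ref{gevrey}),
stopping at $k\approx1/(M\epsilon^2)$ leaves an error exponentially small in
$1/\epsilon^2$. We have not treated transitions to the continuum, nonuniform
fields, or magnetic pulses without axial symmetry. The counterparts of
(\ref{radius}) and (\ref{rate}) for atoms with several electrons also remain
to be found.

\end{document}
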